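\documentclass[letterpaper,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Deciding Which Poset Metrics Allow\\ Perfect Binary Codes Is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every tiling problem in a binary vector space is shown to be equivalent to the
existence of an $r$-perfect code for some poset of height two and polynomial size.
We deduce that it is NEXP-complete to decide whether a given poset on $n$ elements
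admits a binary $r$-perfect code, even if the height is two and the codimension $m$
satisfies $m-r\leq\log_2 n$. Hence, unconditionally, neither the existence nor the
nonexistence of perfect poset codes has certificates that can be checked in polynomial
time. The same holds for tilings of binary spaces and for ordinary $1$-perfect codes
whose kernel includes a given linear code. As examples, we obtain posets that admit
perfect codes but no linear ones.
\end{abstract}

\section{Introduction}

This paper is about the question of which poset metrics admit perfect codes.
For the Hamming metric, the parameters of perfect binary codes are known \cite{T73,ZL73}.
For poset metrics, introduced in \cite{BGL95}, the question has been treated
for special posets \cite{BGL95,AKKK03,KO05,GPQ23} and for special codes \cite{HK04};
see also the book \cite{FAPP18}.
Kim and Krotov \cite{KK08} began a classification for arbitrary posets and arbitrary
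binary codes. They found all posets that admit an $r$-perfect code of codimension $m$
with $m-r\leq 2$. We determine the complexity of the general problem, and it follows
that no efficiently checkable criterion can complete the classification.

Our main results are Theorem~\ref{univ} and Theorem~\ref{main}.
The first turns any sets of equal cardinality in a binary space into a poset of height two,
which admits an $r$-perfect code if and only if the sets have a common tiling complement.
The second says that the existence of an $r$-perfect code is NEXP-complete,
that is, complete for nondeterministic exponential time,
already for $m-r\leq\log_2n$.
So the problem lies in neither NP nor coNP (Corollary~\ref{nocert}).
On the same class of posets the existence of a \emph{linear} perfect code is only
NP-complete (Corollary~\ref{linear}), and there are posets all of whose perfect codes are
very far from linear (Corollary~\ref{far}).
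Two problems that do not mention posets also turn out to be NEXP-complete
(Corollary~\ref{hamming}). One of them is the recognition of tiles of binary spaces.

Such tiles and their connection with $1$-perfect codes are studied in \cite{CLVZ96}.
Tests for non-tiling are given in \cite{CM12}, and the complexity of tiling in cyclic
groups is discussed in \cite{KM09}.
The paper \cite{MF19} asks which tilings are perfect codes for a suitable metric on the
same space. We are not aware of an earlier hardness result for the existence of
perfect poset codes.
Several ideas below come from earlier work.
Examining how a vector just outside a ball can be covered is a method of \cite{KK08},
and examining a tiling fiber by fiber is a method of \cite{CM12}.
Writing functional equations as tiling equations, and stacking several tiles as layers of one,
follow Greenfeld and Tao \cite{GT23,GT24}.
Boolean variables with prescribed dependencies go back to \cite{PR79}.

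Let $F=\{0,1\}$ be the binary field. A \emph{space} is a finite vector space over $F$.
The subsets of a finite set $X$ form a space $2^X$, in which $+$ is the symmetric difference.
A subset $A$ of a space $V$ is a \emph{complement} of $T\subseteq V$ if
every vector of $V$ equals $a+t$ for exactly one pair $(a,t)\in A\times T$.
A set that has a complement is a \emph{tile}.

Let $P$ be a poset on $n$ elements. Its \emph{height} is the largest cardinality of a chain.
The \emph{$P$-weight} of a subset of $P$ is the cardinality of the smallest ideal (downset)
that includes it. The \emph{ball} $\cB_P^r$ consists of the vectors of $2^P$ of
$P$-weight at most $r$. An \emph{$r$-perfect $P$-code} is a complement of $\cB_P^r$ in $2^P$.

We keep the following notation throughout.
\begin{itemize}
\item $m\triangleq\log_2|\cB_P^r|$; so an $r$-perfect $P$-code has $2^{n-m}$ words.
\item $\iota(A)$, the \emph{index} of a subset $A$ of a space, is the least number of
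cosets of one subspace whose union is $A$. So $\iota(A)=1$ means that $A$ is a translate of a
linear code. The index does not increase when we take a linear image, a linear preimage,
or the intersection with a subspace.
\item $\partial_uf(x)\triangleq f(x+u)+f(x)$ for a map $f$ between spaces.
These operators commute, and $\partial_{u+u'}=\partial_u+\partial_{u'}+\partial_u\partial_{u'}$.
\item $u^*$ is the coordinate function of a vector $u$ of a fixed basis.
\end{itemize}
Completeness always refers to polynomial-time many-one reductions.
A poset is given by its order relation, and a set of vectors by the list of its elements.

\section{Posets of Configurations}

By a \emph{configuration} we mean a finite set $X$ of \emph{points} with a family $\cL$ of
$4$-subsets of $X$, called \emph{lines}, any two of which share at most one point.
A point may lie on no line.
The \emph{poset of the configuration} is the set $P=X\cup\cL$ whose only strict relations are
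$$L\prec x\quad\mbox{for } L\in\cL,\ x\in X\setminus L .$$
Its height is at most two. With this poset we always use the radius
$r\triangleq|\cL|+1$.

We write the vectors of $2^P$ as pairs $(z,M)$ with $z\subseteq X$ and $M\subseteq\cL$.
The \emph{fiber} over $z$ is $\{z\}\times2^{\cL}$.
A line $L$ divides each fiber into two \emph{$L$-halves}, according to whether $L\in M$.

\begin{proposition}\label{ball}
The ball $(z,M)+\cB_P^r$ meets the fiber over $z+Y$\\
{\rm a)} in the whole fiber, if $|Y|\leq1$;\\
{\rm b)} in the $L$-half that contains $(z+Y,M)$, if $Y$ is a $2$-subset of a line $L$;\\
{\rm c)} in the empty set, otherwise.
\end{proposition}
\begin{proof}
By translation we may assume $z=M=\emptyset$.
The ideal generated by $(Y,M')$ consists of $Y$ and of all lines except those
that include $Y$ and are not in $M'$. So $(Y,M')\in\cB_P^r$ if and only if
$$|Y|\leq 1+|\{L\in\cL\setminus M'\mid Y\subseteq L\}|.$$
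This always holds for $|Y|\leq1$. If $|Y|\geq2$, then at most one line includes $Y$.
In that case the inequality says that $|Y|=2$, that such a line exists,
and that it is not in $M'$.
\end{proof}

Mark one point $x_L$ on each line $L$, and put
\begin{align*}
\cY\triangleq{}&\{\emptyset\}\cup\{\{x\}\mid x\in X\}\\
&\cup\{\{x_L,x\}\mid L\in\cL,\ x\in L\setminus\{x_L\}\}.
\end{align*}
If $Y$ is a $2$-subset of $L$, then exactly one of $Y$ and $Y+L$ is in $\cY$.

\begin{corollary}\label{size}
We have $2^{m-r+1}=|\cY|=1+|X|+3|\cL|$. If $|\cL|<|X|$, then $m-r\leq\log_2n$.
\end{corollary}
\begin{proof}
The ball consists of $1+|X|$ fibers, each of cardinality $2^{r-1}$, and $6|\cL|$ halves.
If $|\cL|<|X|$, then $|\cY|\leq2|X|+2|\cL|=2n$.
\end{proof}

The next lemma shows that the poset forces linear relations on all of its perfect codes,
including the nonlinear ones.

\begin{lemma}\label{rigid}
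An $r$-perfect $P$-code $\cC$ projects injectively to $2^X$.
Its projection $\cD$ satisfies $\cD+L=\cD$ for every line $L$.
\end{lemma}
\begin{proof}
Let $(z,M)$ and $(z',M')$ be different codewords.
The ball around the second includes the fiber over $z'$, so the ball around the first
misses this fiber. By Proposition~\ref{ball},
\begin{equation}\label{apart}
z+z'\mbox{ is neither empty nor a $2$-subset of a line.}
\end{equation}
In particular, the projection is injective.

Now fix $(z,M)\in\cC$, a line $L$, and a $2$-subset $Y$ of $L$.
The ball around $(z,M)$ covers only one $L$-half of the fiber over $z+Y$.
So the ball around another codeword $(z',M')$ meets this fiber, in a set disjoint from that half.
This set is not the whole fiber. It is not an $L'$-half with $L'\neq L$,
because such a half meets both $L$-halves.
Hence $z'+z+Y$ is a $2$-subset of $L$, and $z+z'$ is a subset of $L$ of even cardinality.
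By (\ref{apart}) it equals $L$. Thus $z+L\in\cD$.
\end{proof}

Call a set $\cD\subseteq2^X$ \emph{admissible} if it is a complement of $\cY$
and $\cD+L=\cD$ for every line $L$.

\begin{theorem}[perfect codes of a configuration]\label{config}\mbox{}\\
{\rm a)} The projection of an $r$-perfect $P$-code to $2^X$ is admissible.\\
{\rm b)} If $\cD$ is admissible, then $\{(z,\mu(z))\mid z\in\cD\}$ is an $r$-perfect $P$-code,
where $\mu$ is the linear map $\mu(z)\triangleq\{L\mid x_L\in z\}$.
\end{theorem}
\begin{proof}
In both parts we have a code that projects bijectively onto a set $\cD$
with $\cD+L=\cD$ for all lines; in a) this is Lemma~\ref{rigid}.
Fix $u\in2^X$, and consider the sets $Y\in\cY$ with $u+Y\in\cD$.
If $|Y|\leq1$, then the ball around the codeword over $u+Y$ includes the fiber over $u$.
If $Y$ is a $2$-subset of $L$, then the balls around the codewords over $u+Y$ and $u+Y+L$
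each meet this fiber in an $L$-half.
By Proposition~\ref{ball}, this lists every ball that meets the fiber, and lists it once.

a) Each such $Y$ contributes $2^{|\cL|}$ vectors to the fiber, counted with multiplicity.
The fiber is covered exactly once, so there is exactly one such $Y$.
Hence $\cD$ is a complement of $\cY$.

b) There is exactly one such $Y$. If it is a $2$-subset of $L$, then $x_L$ belongs to
exactly one of $u+Y$ and $u+Y+L$, so the two $L$-halves are different.
Thus the fiber is covered exactly once in either case.
\end{proof}

\begin{example}
Let $X$ consist of the four points of a single line $L$.
Then $P$ is an antichain of five elements and $r=2$.
The set $\{\emptyset,L\}$ is admissible, and it gives the repetition code of length $5$.
\end{example}

\section{Auxiliary Constructions}

In this section and the next, $T_1,\ldots,T_p$ are subsets of $V=F^N$
of the same cardinality $\tau\geq1$. Put
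$$S\triangleq\bigcup_{i=1}^p(T_i+T_i),\qquad \nu\triangleq N+p\tau^2.$$
Let $k$ be the least positive integer such that
\begin{equation}\label{k}
2^k\geq128\,\nu j^2,\quad\mbox{where } j\triangleq N+2k+2,
\end{equation}
and let $E\triangleq F^{2k}$. Then $2^k=O(\nu^3)$ and $|E|=O(\nu^6)$.
The \emph{level} of $(v,e)\in V\times E$ is $e$.
The \emph{layer} of a set $R\subseteq V\times E$ at the level $e$ is $\{v\mid(v,e)\in R\}$.

We want to force prescribed relations among points by means of lines.
Each line also adds three pairs to $\cY$, and there must be room for them in the tiling.
So we start from a set that occupies few levels and yet has all the differences of
the sets $T_i\times E$.

\begin{proposition}\label{sparse}
In time polynomial in $\nu$ one can find a set $R\subseteq V\times E$ such that\\
{\rm a)} $S\times E\subseteq R+R$;\\
{\rm b)} the layer of $R$ at the level $0$ is empty, and every other layer is empty,
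a singleton, or one of $T_1,\ldots,T_p$;\\
{\rm c)} $R$ includes an affine basis $R_0$ of $V\times E$,
each element of which is the only element of $R$ at its level;\\
{\rm d)} $|R|\leq5\nu2^k$.
\end{proposition}
\begin{proof}
Regard $E$ as a plane over the field of order $2^k$.
Its one-dimensional subspaces with zero removed partition $E\setminus\{0\}$
into $2^k+1$ classes of cardinality $2^k-1$.
For different classes $W$ and $W'$, the set $W+W'$ consists of all nonzero vectors
outside $W\cup W'$.
Since $|S|\leq\nu$, by (\ref{k}) we can choose different classes
$W_0$, $W_1$, $W_2$, and $W_{s,1}$, $W_{s,2}$ for $s\in S$.
Let $R$ consist of
\begin{itemize}
\item the set $\{0\}\times(W_1\cup W_2)$;
\item the sets $\{s\}\times(W_{s,1}\cup W_{s,2})$, $s\in S$;
\item the layers $T_1,\ldots,T_p$ and the $N$ unit vectors of $V$,
placed at $p+N$ different levels from $W_0$.
\end{itemize}
Then b) holds, and $|R|\leq(2\nu+2)2^k+\nu$ gives d).

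Let $s\in S$. The vector $(s,0)$ is the sum of two elements of one of the layers $T_i$.
If $e\neq0$, then $e\notin W_t\cup W_{s,t}$ for $t=1$ or $t=2$.
So $(s,e)$ is the sum of an element of $\{0\}\times W_t$ and an element of $\{s\}\times W_{s,t}$.
This proves a).

Consider the elements of $R$ that are alone at their levels.
Their differences include all vectors $(0,e)$, by the last argument with $s=0$.
They also include, for each unit vector of $V$, a vector with that first component.
So these elements affinely span $V\times E$, which proves c).
\end{proof}

\begin{proposition}\label{flow}
Let $Z\subseteq V\times E$ have zero sum and even cardinality $|Z|\geq4$.
In polynomial time one can find a simple cubic graph with the vertex set $Z$ and,
for each edge $a$, a vector $c_a\in V\times E$ and a set $\Theta_a$ of edges such that\\
{\rm a)} the sets $\Theta_a$ are nonempty and pairwise different;\\
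{\rm b)} for any values $\theta_b\in E$ given to the edges $b$, the vectors
\begin{equation}\label{phi}
\varphi(a)\triangleq c_a+\Bigl(0,\sum_{b\in\Theta_a}\theta_b\Bigr)
\end{equation}
satisfy $\sum_{a\ni x}\varphi(a)=x$ for every vertex $x\in Z$.
\end{proposition}
\begin{proof}
Arrange $Z$ in a cycle and join the opposite vertices.
Every edge cut of this graph has at least three edges.
Indeed, a cut contains a positive even number of edges of the cycle.
If it contains only two, then one of its sides is an arc with at most $|Z|/2$ vertices,
and the cut also contains a diagonal.

Fix a spanning tree. Let $\Theta_a$ be the set of non-tree edges whose fundamental cycle contains $a$.
If $a\neq a'$, then $a$ is not a bridge of the graph without $a'$,
so some cycle contains $a$ and not $a'$.
This cycle is a sum of fundamental cycles.
One of them contains $a$, and one of them contains exactly one of $a$ and $a'$.
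This proves a).

Put $c_a=0$ if $a$ is not in the tree.
Otherwise let $c_a$ be the sum of the vertices in one component of the tree without $a$;
the two components give the same sum.
Then $\sum_{a\ni x}c_a$ is the sum of all vertices other than $x$, which equals $x$.
Each cycle has an even number of edges at $x$, so the values $\theta_b$ cancel in
$\sum_{a\ni x}\varphi(a)$. This proves b).
\end{proof}

For a linear map $\varphi$ on $2^X$ we abbreviate $\varphi(\{x\})$ to $\varphi(x)$.

\begin{lemma}\label{build}
Let $R$ be as in Proposition~\ref{sparse}.
In time polynomial in $\nu$ one can find a configuration $(X,\cL)$ with marked points,
where $R\subseteq X$ and $|\cL|<|X|$, and a linear map $\varphi:2^X\to V\times E$ such that\\
{\rm a)} $\varphi(x)=x$ for $x\in R$, and $\varphi(L)=0$ for $L\in\cL$;\\
{\rm b)} every $Z\subseteq R$ with $|Z|$ even and $\varphi(Z)=0$ is a sum of lines;\\
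{\rm c)} $\varphi$ is injective on $\cY$, and every layer of $\varphi(\cY)$
is a translate of one of $T_1,\ldots,T_p$. In particular, $|\cY|=\tau|E|$.
\end{lemma}
\begin{proof}
\emph{Step 1: the lines.}
Each $y\in R\setminus R_0$ is the sum of a unique subset of $R_0$ of odd cardinality.
Let $Z_y$ be this subset together with $y$.
Then $Z_y$ has zero sum, $|Z_y|$ is even, and $4\leq|Z_y|\leq|R_0|+1=j$.
Apply Proposition~\ref{flow} to each $Z_y$.
We regard edges of different graphs as different objects, even if they have the same ends.

For now, the points are the elements of $R$ and the edges of all these graphs.
For each graph and each of its vertices $x$, make a line of $x$ and the three edges
of that graph at $x$, and mark $x$ on it.
Two lines from one graph share at most one edge and no vertex.
Two lines from different graphs share at most one vertex and no edge.
So we have a configuration. It has $3|\cL|/2$ edges and $R\neq\emptyset$, so $|\cL|<|X|$.

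Define $\varphi$ on $R$ by $\varphi(x)=x$ and on the edges by (\ref{phi}).
Then a) holds for any values $\theta_b$.
The lines of the graph on $Z_y$ sum to $Z_y$, since each edge is on two of them.
If $Z$ is as in b), then $Z+\sum_{y\in Z\setminus R_0}Z_y$ is a subset of $R_0$
with even cardinality and zero sum. It is empty, because $R_0$ is affinely independent.
This proves b).

\emph{Step 2: the values $\theta_b$.}
At present $\cY$ consists of $\emptyset$, the singletons of $R$, and three \emph{edge members}
$\{a\}$, $\{x,a\}$, $\{x',a\}$ for each edge $a$ with the ends $x$, $x'$.
One graph gives at most $9j/2$ edge members, so
$$|\cY|\leq1+|R|+\tfrac92j|R|\leq5j|R|.$$
We require that $\varphi(Y)$ and $\varphi(Y')$ have different levels whenever $Y$ is an
edge member and $Y'\in\cY\setminus\{Y\}$.

Suppose $Y$ and $Y'$ come from the same edge. Then $\varphi(Y+Y')$ is $x$, $x'$, or $x+x'$.
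The levels of $x$ and $x'$ are nonzero by Proposition~\ref{sparse}(b).
They are different by Proposition~\ref{sparse}(c), because at least one of $x$, $x'$ is in $R_0$.
So the requirement holds automatically.

For any other pair, Proposition~\ref{flow}(a) shows that the requirement has the form
$$\sum_{b\in\Theta}\theta_b\neq e,$$
where $e\in E$ is a constant and $\Theta$ is nonempty.
A given unknown $\theta_b$ occurs only in the edge members of one graph.
By Proposition~\ref{sparse}(d) and (\ref{k}), the number of requirements that involve it is at most
$$\tfrac92j\cdot5j|R|\leq\tfrac{225}{2}\,\nu j^22^k<4^k=|E|.$$
Choose the unknowns one by one, and satisfy each requirement when its last unknown is chosen.
Each requirement excludes one value of that unknown, so a choice is always possible.

\emph{Step 3: filling the layers.}
Now $\varphi$ is injective on $\cY$, and each layer of $\varphi(\cY)$ is empty,
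a singleton, or one of the $T_i$.
For each level $e$ whose layer has at most one element, choose a translate of $T_1$
that includes the layer. For each vector $v$ of this translate that is not in the layer,
add a new point, lying on no line, and let $\varphi$ send it to $(v,e)$.
A new point adds only its singleton to $\cY$.
So we obtain c), and a) and b) remain true.

The final configuration has fewer than $\tau|E|$ points, and each step takes time polynomial in $\nu$.
\end{proof}

\section{Tilings as Perfect Poset Codes}

We can now show that posets of height two express every binary tiling problem.

\begin{theorem}\label{univ}
Let $T_1,\ldots,T_p\subseteq F^N$ have the same cardinality $\tau\geq1$.
In time polynomial in $N$, $p$, and $\tau$ one can construct a configuration
whose poset $P$ satisfies $m-r\leq\log_2n$ and has the following properties:\\
{\rm a)} an $r$-perfect $P$-code exists if and only if $T_1,\ldots,T_p$ have a common complement;\\
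{\rm b)} in that case, the least index of an $r$-perfect $P$-code equals the least index of a
common complement.

In particular, a linear $r$-perfect $P$-code exists if and only if there is a linear common complement.
\end{theorem}
\begin{proof}
Take the configuration of Lemma~\ref{build}. The bound on $m-r$ follows from Corollary~\ref{size}.
Both passages in Theorem~\ref{config} are given by linear maps, so they do not increase the index.
It remains to pass from a common complement to an admissible set, and back,
without increasing the index.

Let $A$ be a common complement, and put $\cD\triangleq\varphi^{-1}(A\times\{0\})$.
Then $\iota(\cD)\leq\iota(A)$, and $\cD+L=\cD$ for every line by Lemma~\ref{build}(a).
Let $u\in2^X$ and $\varphi(u)=(v,e)$.
For $Y\in\cY$ we have $u+Y\in\cD$ if and only if $\varphi(Y)\in(v+A)\times\{e\}$.
The layer of $\varphi(\cY)$ at the level $e$ is a translate of some $T_i$,
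so it meets $v+A$ in exactly one vector.
Since $\varphi$ is injective on $\cY$, there is exactly one such $Y$.
Hence $\cD$ is admissible.

Conversely, let $\cD$ be admissible. Its density in $2^X$ is $1/|\cY|=1/(\tau|E|)$.
Let $G\subseteq2^X$ be the space of subsets of $R$ of even cardinality,
and let $G_0\triangleq G\cap\ker\varphi$.
By Proposition~\ref{sparse}(c), $\varphi$ maps $G$ onto $V\times E$.
By Lemma~\ref{build}(b), $\cD+G_0=\cD$.
So for every $z\in2^X$ the set
$$\cD_z\triangleq(\cD+z)\cap G$$
is a union of cosets of $G_0$, and its density in $G$ equals the density of
$\varphi(\cD_z)$ in $V\times E$.

We claim that no two different vectors of $\varphi(\cD_z)$ have their sum in $S\times E$.
Otherwise, by Proposition~\ref{sparse}(a), there are $g,g'\in\cD_z$ and different
$x,x'\in R$ with $\varphi(g)+\varphi(g')=x+x'$.
Then $g+\{x,x'\}$ lies in $g'+G_0\subseteq\cD_z$.
So both $z+g$ and $z+g+\{x,x'\}$ are in $\cD$.
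The vector $z+g+\{x\}$ then has two representations in $\cD+\cY$, a contradiction.

By the claim, for each $i$ the translates of $T_i\times E$ by the vectors of
$\varphi(\cD_z)$ are pairwise disjoint.
So $\cD_z$ has density at most $1/(\tau|E|)$ in $G$.
The average of this density over $z$ is the density of $\cD$, which is exactly $1/(\tau|E|)$.
Hence equality holds for every $z$, in particular for $z=\emptyset$.
Thus $\varphi(\cD\cap G)$ is a complement of each $T_i\times E$,
and its projection $A$ to $V$ is a complement of each $T_i$.
Since $A$ is a linear image of $\cD\cap G$, we have $\iota(A)\leq\iota(\cD)$.
\end{proof}

\section{Equations as Tilings}

Before turning to the existence problem, we collect some conditions that
common complements can express.
Let $U$ and $H$ be spaces. A \emph{system} is a finite list of conditions on
an unknown map $f:U\to H$, each of one of the following two kinds:
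\begin{itemize}
\item[(A)] $\partial_u(\psi\circ f)$ is identically equal to $c$, where
$u\in U\setminus\{0\}$, $c\in F$, and $\psi:H\to F$ is linear and nonzero;
\item[(B)] for every $x\in U$ the values $\psi(f(x+u_t))$, $t=1,\ldots,8$, are pairwise different,
where $u_1,\ldots,u_8\in U$ are different and $\psi:H\to F^3$ is linear and surjective.
\end{itemize}

\begin{proposition}\label{graph}
For a system of $p-1$ conditions one can list $p$ subsets of $U\times H$, each of cardinality $|H|$,
whose common complements are exactly the graphs of the solutions.
This takes time polynomial in $p$, $\dim U$, and $|H|$.
\end{proposition}
\begin{proof}
The complements of $\{0\}\times H$ are the graphs of all maps $f:U\to H$.
Such a graph is a complement of $\bigcup_t(\{u_t\}\times H_t)$, where the $u_t$ are different,
if and only if the sets $f(x+u_t)+H_t$ partition $H$ for every $x$.
So condition (A) is expressed by
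$$\bigl(\{0\}\times\psi^{-1}(0)\bigr)\cup\bigl(\{u\}\times\psi^{-1}(c+1)\bigr),$$
and condition (B) by $\{u_1,\ldots,u_8\}\times\ker\psi$.
\end{proof}

The following seven conditions of kind (A) force nonlinearity.

\begin{lemma}\label{seven}
Let $v_1,v_2,v_3\in U$ be linearly independent. For functions $h_1,h_2,h_3:U\to F$ consider the conditions
\begin{equation}\label{eq7}
\partial_{\gamma_1v_1+\gamma_2v_2+\gamma_3v_3}(\gamma_1h_1+\gamma_2h_2+\gamma_3h_3)=\gamma_1\gamma_2\gamma_3
\end{equation}
for all nonzero $\gamma\in F^3$.\\
{\rm a)} They imply $\partial_{v_1}\partial_{v_2}h_3=1$.\\
{\rm b)} They hold for $(h_1,h_2,h_3)=(\lambda_2\lambda_3,\lambda_1\lambda_3,\lambda_1\lambda_2)$
whenever the $\lambda_t$ are linear functions with $\lambda_t(v_t)=1$ and
$\lambda_t(v_{t'})=0$ for $t'\neq t$.
\end{lemma}
\begin{proof}
a) Write $\partial_t$ for $\partial_{v_t}$. The vectors $\gamma$ of weight one give $\partial_th_t=0$.
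With this, the vectors of weight two give
\begin{equation}\label{sym}
\partial_2h_1=\partial_1h_2,\quad\partial_3h_1=\partial_1h_3,\quad\partial_3h_2=\partial_2h_3,
\end{equation}
and $\gamma=(1,1,1)$ gives
$$\partial_{v_2+v_3}h_1+\partial_{v_1+v_3}h_2+\partial_{v_1+v_2}h_3=1.$$
Expand the three operators. The first-order terms cancel by (\ref{sym}), and we are left with
$$\partial_2\partial_3h_1+\partial_1\partial_3h_2+\partial_1\partial_2h_3=1.$$
By (\ref{sym}), each of the three terms equals $\partial_1\partial_2h_3$.

b) The shift in (\ref{eq7}) adds $\gamma_t$ to $\lambda_t$. So it adds
$\gamma_1\gamma_2\lambda_3+\gamma_1\gamma_3\lambda_2+\gamma_1\gamma_2\gamma_3$ to $\gamma_1h_1$,
and similar expressions to $\gamma_2h_2$ and $\gamma_3h_3$.
In the total, each term with $\lambda_t$ occurs twice and $\gamma_1\gamma_2\gamma_3$ occurs three times.
\end{proof}

\begin{example}\label{nonlin}
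Take $U=H=F^3$ and $f=(h_1,h_2,h_3)$.
The system (\ref{eq7}) has a solution but no linear solution.
So Proposition~\ref{graph} gives eight $8$-subsets of $F^6$ that have a common complement
but no linear one. Theorem~\ref{univ} turns them into a poset of height two that admits
$r$-perfect codes, none of which is linear.
\end{example}

The sets in Proposition~\ref{graph} have $|H|$ elements, so in a polynomial reduction $f$ can
have only logarithmically many components.
We therefore represent Boolean variables by derivatives of a single component.

Let $\Phi$ be a conjunction of clauses $\kappa$, each a disjunction of three literals,
not necessarily different. We write a literal as $\xi+\varepsilon$, where $\xi$ is a variable
and $\varepsilon\in F$.
Let a basis of $U$ consist of a vector $y_\xi$ for each variable,
vectors $z_{\kappa,1},\ldots,z_{\kappa,8}$ for each clause,
and possibly some further vectors, which we call \emph{free}.
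The system $\Sigma(\Phi)$ for $f=(f_1,f_2,f_3):U\to F^3$ has the following conditions
for each clause $\kappa$ with the literals $\xi_t+\varepsilon_t$, $t=1,2,3$:
\begin{itemize}
\item $\partial_{z_{\kappa,t}+y_{\xi_t}}f_1=\varepsilon_t$ for $t=1,2,3$;
\item $\partial_{z_{\kappa,t}}f_1=0$ for $t=4,5$;
\item for every $x$, the eight values $f(x+z_{\kappa,t})$ are pairwise different.
\end{itemize}

\begin{lemma}\label{clauses}\mbox{}\\
{\rm a)} If $f$ solves $\Sigma(\Phi)$, then for every $x\in U$ the assignment
$\xi=\partial_{y_\xi}f_1(x)$ satisfies $\Phi$.\\
{\rm b)} Let functions $g_\xi:U\to F$ depend only on the free coordinates, and let
the assignment $\xi=g_\xi(x)$ satisfy $\Phi$ for every $x$.
Then $\Sigma(\Phi)$ has a solution with $\partial_{y_\xi}f_1=g_\xi$ for all $\xi$.
If there are no free vectors, this solution is linear.
\end{lemma}
\begin{proof}
The first group of conditions is equivalent to
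$$\partial_{z_{\kappa,t}}f_1=\partial_{y_{\xi_t}}f_1+\varepsilon_t,\qquad t=1,2,3.$$

a) If all three literals of $\kappa$ are false at $x$, then $f_1(x+z_{\kappa,t})=f_1(x)$ for
$t=1,\ldots,5$. But only four vectors of $F^3$ have a given first coordinate.

b) For each $\kappa$ and each value of the free coordinates, list $F^3$ as
$\omega_{\kappa,1},\ldots,\omega_{\kappa,8}$ so that the first coordinates of the first five vectors are
$$g_{\xi_1}+\varepsilon_1,\quad g_{\xi_2}+\varepsilon_2,\quad g_{\xi_3}+\varepsilon_3,\quad0,\quad0.$$
This is possible because there are at most four zeros and at most three ones among these bits.
Put
$$f\triangleq\sum_\xi y_\xi^*\cdot(g_\xi,0,0)+\sum_{\kappa,t}z_{\kappa,t}^*\cdot\omega_{\kappa,t}.$$
The functions $g_\xi$ and $\omega_{\kappa,t}$ depend only on the free coordinates.
Hence $\partial_{y_\xi}f_1=g_\xi$ and $\partial_{z_{\kappa,t}}f=\omega_{\kappa,t}$,
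and all the conditions hold. Without free vectors these functions are constants, and $f$ is linear.
\end{proof}

\begin{corollary}\label{linear}
It is NP-complete to decide whether the poset of a given configuration admits a
linear $r$-perfect code.
\end{corollary}
\begin{proof}
By Theorem~\ref{config}, a basis of a linear admissible set is a certificate.
One checks that its span contains every line and that $\cY$ has exactly one member in each coset.

For hardness, take $\Sigma(\Phi)$ without free vectors.
By Lemma~\ref{clauses} it has a linear solution if and only if $\Phi$ is satisfiable.
Now apply Proposition~\ref{graph} and Theorem~\ref{univ}.
\end{proof}

\section{The General Existence Problem}

We reduce from succinct $3$-colorability.

\begin{proposition}[Papadimitriou and Yannakakis \cite{PY86}]\label{PY}
The following problem is NEXP-complete. Given a Boolean circuit $\Gamma:F^s\times F^s\to F$,
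decide whether there is a map $\chi$ from $F^s$ to a set of three colors such that
$\Gamma(\alpha,\beta)=1$ implies $\chi(\alpha)\neq\chi(\beta)$.
\end{proposition}

\begin{lemma}\label{reduce}
Given $\Gamma$, one can construct in polynomial time a system with $|H|=O(s^2)$
that has a solution if and only if such a map $\chi$ exists.
The graph of every solution has index at least $2^{2s}$.
\end{lemma}
\begin{proof}
Appending bits that $\Gamma$ ignores does not change the answer.
So, at the cost of at most doubling $s$, we may assume $2s=2^\ell$.
Denote the $2s$ input variables by $a_i$, $i\in F^\ell$,
so that $\alpha$ consists of those with $i_1=0$ and $\beta$ of those with $i_1=1$.
The colors will be the nonzero vectors of $F^2$.

Introduce a variable $\sigma$ and two pairs of variables $c=(c_1,c_2)$ and $c'=(c'_1,c'_2)$.
Consider the requirements
\begin{equation}\label{req}
\begin{gathered}
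\sigma=\textstyle\sum_ia_i,\qquad c\neq(0,0),\\
\alpha=\beta\ \Rightarrow\ c=c',\qquad \Gamma(\alpha,\beta)=1\ \Rightarrow\ c\neq c'.
\end{gathered}
\end{equation}
They are checked by a circuit of polynomial size. With an auxiliary variable for each of its gates,
we obtain in the usual way a formula $\Phi$ with three literals per clause
such that an assignment of $a_i$, $\sigma$, $c$, $c'$ extends to a satisfying assignment of $\Phi$
if and only if it meets (\ref{req}).

Give each variable $\xi$ a subcube $\Delta_\xi$ of $F^\ell$, as follows:
$\{i\}$ for $a_i$; $\{i\mid i_1=0\}$ for $c_1$ and $c_2$; $\{i\mid i_1=1\}$ for $c'_1$ and $c'_2$;
and $F^\ell$ for all other variables.
A \emph{facet} is one of the $2\ell$ subsets of $F^\ell$ obtained by fixing one coordinate.

Let $U$ be the space of Lemma~\ref{clauses}, with the free vectors $u_i$, $i\in F^\ell$, and $w$.
The unknown map has the components $f_1,f_2,f_3$, $h_1,h_2,h_3$, and $f_J$ for each facet $J$.
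So $|H|=2^{2\ell+6}=256s^2$. The system consists of
\begin{itemize}
\item[1)] $\Sigma(\Phi)$ for $(f_1,f_2,f_3)$;
\item[2)] $\partial_{u_i}f_J=0$ whenever $i\in J$;
\item[3)] $\partial_{y_\xi}(f_1+f_J)=0$ whenever $\Delta_\xi\cap J=\emptyset$;
\item[4)] the conditions (\ref{eq7}) with $(v_1,v_2,v_3)=(u_i,y_\sigma,w)$, for every $i$;
\item[5)] $\partial_{y_\sigma}(f_1+h_3)=0$.
\end{itemize}
There are polynomially many conditions, each of kind (A) or (B).

\emph{If:} Let $\chi$ be given. Put $g_{a_i}\triangleq u_i^*$; these functions give values to
$\alpha$ and $\beta$ at each point of $U$. Put
$$g_\sigma\triangleq\textstyle\sum_iu_i^*,\quad(g_{c_1},g_{c_2})\triangleq\chi(\alpha),\quad
(g_{c'_1},g_{c'_2})\triangleq\chi(\beta).$$
Then (\ref{req}) holds everywhere. So we can choose functions $g_\xi$ of the coordinates $u_i^*$
for the auxiliary variables such that $\Phi$ holds everywhere.
Lemma~\ref{clauses}(b) gives $f_1,f_2,f_3$ that satisfy 1), with $\partial_{y_\xi}f_1=g_\xi$.

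Each $g_\xi$ depends only on the coordinates $u_i^*$ with $i\in\Delta_\xi$. Therefore the functions
$$f_J\triangleq\sum_{\xi:\ \Delta_\xi\cap J=\emptyset}y_\xi^*\,g_\xi$$
satisfy 2) and 3).
Finally, take $h_1,h_2,h_3$ from Lemma~\ref{seven}(b) with
$(\lambda_1,\lambda_2,\lambda_3)=(g_\sigma,y_\sigma^*,w^*)$.
They satisfy 4) for all $i$ at once, and $\partial_{y_\sigma}h_3=g_\sigma$ gives 5).

\emph{Only if:} Take a solution, and put $g_\xi\triangleq\partial_{y_\xi}f_1$.
By Lemma~\ref{clauses}(a), these functions meet (\ref{req}) at every point.

If $i\notin\Delta_\xi$, then some facet $J$ contains $i$ and is disjoint from the subcube $\Delta_\xi$.
By 3) and 2),
\begin{equation}\label{dep}
\partial_{u_i}g_\xi=\partial_{y_\xi}\partial_{u_i}f_J=0\qquad\mbox{for } i\notin\Delta_\xi.
\end{equation}
By 5), 4), and Lemma~\ref{seven}(a),
$$\partial_{u_i}g_\sigma=\partial_{u_i}\partial_{y_\sigma}h_3=1.$$
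Since $g_\sigma=\sum_ig_{a_i}$, it follows from (\ref{dep}) that adding $u_i$ to a point
changes $g_{a_i}$ and preserves $g_{a_{i'}}$ for all $i'\neq i$.
Thus on the span of the vectors $u_i$ the pair $(\alpha,\beta)$ takes each of its $2^{2s}$ values
exactly once, and we may use it as coordinates there.
By (\ref{dep}), on this span $(g_{c_1},g_{c_2})$ is a function $\chi(\alpha)$ of $\alpha$ alone,
and $(g_{c'_1},g_{c'_2})$ is a function $\chi'(\beta)$ of $\beta$ alone.
Now (\ref{req}) says that $\chi$ takes only nonzero values, that $\chi=\chi'$,
and that $\Gamma(\alpha,\beta)=1$ implies $\chi(\alpha)\neq\chi(\beta)$.

It remains to bound the index. Suppose the graph of a solution $f$ is a union of cosets of a subspace $K$.
If $(v,h)\in K$, then $f(x+v)=f(x)+h$ for all $x$, and hence $g_\xi(x+v)=g_\xi(x)$.
So $(\alpha,\beta)$ is constant on each coset, and there are at least $2^{2s}$ cosets.
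\end{proof}

\begin{theorem}\label{main}
It is NEXP-complete to decide, given a poset $P$ on $n$ elements and an integer $r$,
whether a binary $r$-perfect $P$-code exists.
This remains true if $P$ has height at most two, $m$ is an integer, and $m-r\leq\log_2n$.
\end{theorem}
\begin{proof}
A subset of $2^P$ can be guessed and tested in time $2^{O(n)}$, so the problem is in NEXP.

Given a circuit $\Gamma$, apply Lemma~\ref{reduce}, Proposition~\ref{graph}, and Theorem~\ref{univ} in turn.
Each step takes polynomial time, because $\tau=|H|=O(s^2)$.
The resulting poset admits an $r$-perfect code if and only if the coloring of
Proposition~\ref{PY} exists. It has height at most two and satisfies $m-r\leq\log_2n$.
Finally, $2^{m-r+1}=|\cY|=|H||E|$ is a power of two, so $m$ is an integer.
\end{proof}

\begin{corollary}\label{nocert}
The problem of Theorem~\ref{main} is in neither NP nor coNP.
Unless $\mathrm{EXP}=\mathrm{NEXP}$, it cannot be solved in deterministic time $2^{n^{O(1)}}$.
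\end{corollary}
\begin{proof}
By the nondeterministic time hierarchy theorem \cite{C73,SFM78}, $\mathrm{NP}\neq\mathrm{NEXP}$.
So the problem is not in NP.
If it were in coNP, then $\mathrm{NEXP}\subseteq\mathrm{coNP}\subseteq\mathrm{EXP}\subseteq\mathrm{NEXP}$.
Since EXP is closed under complementation, this would again give $\mathrm{NP}=\mathrm{NEXP}$.
The last statement is immediate from completeness.
\end{proof}

In particular, unless $\mathrm{EXP}=\mathrm{NEXP}$, no test by a linear program of exponential size,
such as that of \cite{CM12}, detects all posets without $r$-perfect codes.
The next corollary strengthens Example~\ref{nonlin}.

\begin{corollary}\label{far}
There are $\delta>0$ and infinitely many pairs $(P,r)$, with $P$ of height at most two,
such that $r$-perfect $P$-codes exist and each of them has index at least $2^{n^\delta}$.
\end{corollary}
\begin{proof}
Apply the reduction to the circuit $\Gamma=0$, with $s=2,4,8,\ldots$.
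The poset has $n=s^{O(1)}$ elements and admits $r$-perfect codes.
By Lemma~\ref{reduce} and Theorem~\ref{univ}(b), each of them has index at least $2^{2s}$.
\end{proof}

\begin{corollary}\label{hamming}
The following problems are NEXP-complete:\\
{\rm a)} given a list of vectors of $F^N$, decide whether they form a tile;\\
{\rm b)} given a generator matrix of a binary linear code $K$, decide whether there is a code $\cC$
of the same length, $1$-perfect in the Hamming metric, with $\cC+K=\cC$.
\end{corollary}
\begin{proof}
Both problems are in NEXP, as in Theorem~\ref{main}.
Take the configuration from the proof of that theorem.
Let $Q$ be the quotient of $2^X$ by the span of the lines, and let $T$ be the image of $\cY$ in $Q$.
The map $\varphi$ of Lemma~\ref{build} factors through $Q$, so $\cY$ maps bijectively onto $T$.
Hence the admissible sets are exactly the preimages of the complements of $T$.
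By Theorem~\ref{config}, this proves a).

For b) we use the correspondence between tilings and $1$-perfect codes \cite{CLVZ96}.
Let $\pi:F^{|T|-1}\to Q$ be the linear map that sends the unit vectors to the different
nonzero elements of $T$. It is surjective, because $\cY$ contains all singletons,
and it maps the Hamming ball of radius $1$ bijectively onto $T$.
Put $K\triangleq\ker\pi$. The codes with $\cC+K=\cC$ are the sets $\pi^{-1}(A)$, $A\subseteq Q$.
Such a code is $1$-perfect if and only if $A$ is a complement of $T$.
\end{proof}

The radius in Theorem~\ref{main} grows with $n$, and Lemma~\ref{rigid} depends on the alphabet being binary.
We leave open the complexity for a fixed radius $r\geq2$ and for larger alphabets.

\end{document}
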